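\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\hgt}{\operatorname{ht}}

\begin{document}

\title[Periodic subvarieties of rational self-maps]
{Periodic subvarieties of rational self-maps and a conjecture of Bell and Ghioca}
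\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a dominant rational self-map of a smooth projective variety, with no non-constant invariant rational function. Bell and Ghioca conjectured that the proper invariant subvarieties of $f$ are Zariski dense exactly when its first dynamical degree exceeds $1$. We disprove this in every dimension $\ge 2$, and for birational maps in every dimension $\ge 3$. We then determine when the conjecture holds for a map fibred in curves over a translation with a dense orbit: if the dynamical degree exceeds $1$, the invariant subvarieties are dense if and only if a cover of $f$ is semi-conjugate to a non-invertible map of a curve.

As applications, we find all counterexamples among surface maps preserving a pencil, and we prove that first-order difference equations of degree $\ge 2$ over such translations have finitely many algebraic solutions.
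\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We work over an algebraically closed field $k$ of characteristic $0$.

Let $f:X\dashrightarrow X$ be a dominant rational self-map of a normal projective variety. Its complexity is measured by the \emph{first dynamical degree}
$$\delta_f:=\lim_{n\to+\infty}\big((f^n)^*H\cdot H^{\dim X-1}\big)^{1/n},$$
with $H$ ample. A subvariety $Z_0$ is \emph{periodic} if it belongs to a \emph{cycle} $Z_0,Z_1,\dots,Z_r=Z_0$ of irreducible closed subvarieties such that $f$ is defined at the generic point of $Z_i$ and sends it to that of $Z_{i+1}$. The finite unions of cycles are the invariant subvarieties in the sense of \cite{BG23}. We call $f$ \emph{periodically dense} if the union of its proper periodic subvarieties is Zariski dense.

A non-constant invariant rational function makes $f$ periodically dense. Motivated by the Dixmier--Moeglin equivalence for twisted homogeneous coordinate rings (cf.~\cite{BRS10}), Bell and Ghioca predicted that in all other cases $\delta_f$ decides the matter.

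\begin{conjecture}[{\cite[Conjecture 1.5]{BG23}}]\label{conj}
Let $f$ be a dominant rational self-map of a smooth projective variety, with no non-constant invariant rational function. Then $f$ is periodically dense if and only if $\delta_f>1$.
\end{conjecture}

\begin{remark}\label{rmk-known}
A map $f$ with $\delta_f>1$ is known to be periodically dense in each of the following cases.
\begin{enumerate}
\item $f$ is a polarized endomorphism (cf.~\cite{Fak03}).
\item $f$ is a birational self-map of a surface (cf.~\cite{Xie15}).
\item $f$ is a regular self-map of a semi-abelian variety (cf.~\cite[Theorem 1.8]{BG23}).
\item $f$ is cohomologically hyperbolic, e.g., $\dim X=2$ and $\delta_f\neq\deg f$ (cf.~\cite{Xie24}).
\end{enumerate}
Conjecture \ref{conj} is stated for all surfaces in \cite[Theorem 3.2]{BG23}. The proof there rests on \cite{Xie15}, and so applies to birational maps.
\end{remark}

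Our first result is that the conjecture is false. By Remark \ref{rmk-known}, both bounds on the dimension are optimal.

\begin{theorem}\label{thm-A}
For every $n\ge 2$ there is a dominant rational self-map $f$ of $(\PP^1)^n$, defined over $\Q$, such that:
\begin{enumerate}
\item $\delta_f>1$, and $f$ has no non-constant invariant rational function;
\item no proper periodic subvariety meets the torus $\mathbb{G}_m^n$.
\end{enumerate}
When $n\ge 3$, one can take $f$ birational.
\end{theorem}

The examples are elementary. The smallest ones are
$$(t,x)\mapsto\big(2t,\,(t-1)x^2\big)\quad\text{and}\quad (t,x,y)\mapsto\big(2t,\,y,\,(t-1)y^3/x\big).$$
Most of the paper is devoted to the extent of this failure. The first example is fibred in curves over a translation of a group, and we show that such a map satisfies the conjecture only when it comes from a product.

\begin{definition}\label{def-split}
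We say $f$ is \emph{virtually split} if there exist
\begin{enumerate}
\item a generically finite dominant map $X'\dashrightarrow X$ and a lifting $f':X'\dashrightarrow X'$ of $f$, and
\item a dominant map $\psi:X'\dashrightarrow C$ to a smooth projective curve and $h:C\to C$ of degree $>1$, with $\psi\circ f'=h\circ\psi$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm-B}
Let $\pi:X\to B$ be a surjective morphism of normal projective varieties, with $\dim B>0$, whose general fibre is a connected curve. Let $f:X\dashrightarrow X$ be dominant with $\delta_f>1$ and $\pi\circ f=g\circ\pi$, where $g\in\Aut^0(B)$ has a Zariski dense orbit. Then $f$ is periodically dense if and only if it is virtually split. More precisely:
\begin{enumerate}
\item If the general fibre is not rational, then $f$ is virtually split.
\item If the general fibre is rational and $f$ is periodically dense, then after a finite base change $B'\to B$ the map $f$ is birationally conjugate to a product $g'\times h$ on $B'\times\PP^1$.
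\end{enumerate}
\end{theorem}

Part (2) is an isotriviality statement, in the spirit of McMullen's rigidity theorem \cite{McM87}, Baker's finiteness theorem \cite{Bak09} and the descent theorems of Chatzidakis and Hrushovski \cite{CH08}. The periodic multisections of $\pi$ have bounded height. However, their degrees over $B$ may be unbounded, so a Northcott property does not suffice. We use instead that they are unramified over a fixed open subset of $B$. If $f$ has bad reduction which no change of coordinates removes, they must pass through so many base points of the iterates that Bogomolov's method of symmetric differentials \cite{Bog77} gives their finiteness. Otherwise their cross-ratios are constant.

\vskip 2mm

We give two applications. The first finds all counterexamples to Conjecture \ref{conj} with $\delta_f>1$ among surface maps preserving a pencil.

\begin{theorem}\label{thm-C}
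Let $f$ be a dominant rational self-map of a smooth projective surface $X$ with $\delta_f>1$. Let $\pi:X\dashrightarrow B$ be a dominant map to a smooth projective curve, with irreducible general fibre, such that $\pi\circ f=g\circ\pi$. Then $f$ fails to be periodically dense if and only if $g$ is an automorphism of infinite order and $f$ is not virtually split. In this case the general fibre of $\pi$ is rational.
\end{theorem}

The second concerns difference equations. Ingram \cite{Ing22} bounded the number of rational solutions of $x(t+1)=F(t,x(t))$ when $\deg_xF\ge2$. We obtain finiteness, though no explicit bound, for algebraic solutions of any degree. The statement covers $q$-difference and elliptic difference equations, in any number of variables.

\begin{theorem}\label{thm-D}
Let $B$ and $g$ be as in Theorem \ref{thm-B}, let $K=k(B)$, and let $F\in K(x)$ have degree $\ge2$. Then only finitely many $x\in\Kb$ satisfy $\sigma(x)=F(x)$ for some automorphism $\sigma$ of $\Kb$ extending $g^*$.
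\end{theorem}

In low dimensions, our counterexamples depend on the presence of indeterminacy. This follows quickly from the structure theorems of Meng and Zhang \cite{MZ23}.

\begin{proposition}\label{prop-E}
Let $f$ be a surjective endomorphism with $\delta_f>1$ of a normal projective surface, or a surjective endomorphism of degree $>1$ of a smooth projective threefold. Then $f$ is periodically dense.
\end{proposition}

We do not treat the half of Conjecture \ref{conj} concerning $\delta_f=1$, which is \cite[Conjecture 1.3]{BG23}. Nor do we decide whether the other half holds for all morphisms, or for maps preserving no fibration. For surfaces, the case left is that of maps with $\delta_f=\deg f$ preserving no pencil; such maps exist by \cite{KPR16}.

\section{Preliminaries}

We shall use the product formula for dynamical degrees (cf.~\cite{DN11,Dan20}): if $\pi\circ f=g\circ\pi$, then $\delta_f$ is the maximum of $\delta_g$ and the relative dynamical degree. When the fibres are curves, the latter is the degree of $f$ on a general fibre.

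\begin{lemma}\label{lem-dense}
Let $X'\dashrightarrow X$ be generically finite and dominant, and let $f'$ be a lifting of $f$. Let $\psi:X'\dashrightarrow C$ be a dominant map to a smooth projective curve with $\psi\circ f'=h\circ\psi$. If $h$ has infinitely many periodic points, then $f$ has infinitely many periodic prime divisors. In particular, $f$ is periodically dense if it is virtually split or has a non-constant invariant rational function.
\end{lemma}

\begin{proof}
We may take $X'$ smooth and projective, with $\psi$ and $X'\to X$ morphisms. Only finitely many prime divisors of $X'$ are contracted by $f'$ or by $X'\to X$. For all but finitely many cycles of $h$, none of these is a component of a fibre of $\psi$ over the cycle. Then $f'$ maps the finite set of such components to itself, so this set contains a cycle. The images in $X$ of these cycles give infinitely many periodic prime divisors.

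For the last assertion, note that $h$ has infinitely many periodic points if $\deg h>1$ (cf.~\cite{Fak03}) or $h=\mathrm{id}$.
\end{proof}

\begin{notation}\label{not-base}
Let $B$ be a normal projective variety of positive dimension and let $g\in\Aut^0(B)$ have a dense orbit. Put $K:=k(B)$ and $\sigma:=g^*\in\Aut(K)$. The Zariski closure $G$ of $\langle g\rangle$ in $\Aut^0(B)$ is commutative and has an open orbit $B^\circ$, on which it acts freely. So $B^\circ\cong G$ is a connected algebraic group and $g$ is a translation of it. We use the following standard facts.
\begin{enumerate}
\item For $r\geq1$, every $g^r$-orbit in $B^\circ$ is dense, as $G$ is connected. Hence no proper periodic subvariety of $B$ meets $B^\circ$.
\item Every connected finite \'etale cover of $B^\circ$ is an isogeny $G'\to G$. It is Galois, and $g$ lifts to a translation $g'$ with dense orbits. The group $G'$ acts on the normalization $B'$ of $B$ in $k(G')$, so $(B',g')$ is again a pair of the present kind.
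\item Every morphism $G'\to\PP^1\setminus\{0,1,\infty\}$ is constant. Every rational map from $G'$ to an elliptic curve is a homomorphism followed by a translation.
\end{enumerate}
For (2) and the first part of (3), one reduces to $k=\mathbb{C}$ and uses the exponential map and Picard's theorem.
\end{notation}

A prime divisor of $X$ is \emph{horizontal} if it dominates $B$.

\begin{lemma}\label{lem-etale}
In the setting of Theorem \ref{thm-B}, the following hold.
\begin{enumerate}
\item $f$ is periodically dense if and only if it has infinitely many horizontal periodic prime divisors.
\item Let $Z_0,\dots,Z_r=Z_0$ be a cycle of such divisors. Then each map $Z_i\dashrightarrow Z_{i+1}$ is birational, and the normalization of $B$ in $k(Z_i)$ is \'etale over $B^\circ$.
\end{enumerate}
\end{lemma}

\begin{proof}
The image in $B$ of a periodic subvariety is periodic. So it equals $B$ or is disjoint from $B^\circ$. This gives (1).

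The degree of $Z_i$ over $B$ is that of $Z_{i+1}$ multiplied by $\deg f|_{Z_i}$. Going around the cycle, we get $\deg f|_{Z_i}=1$. Thus $g$ lifts to an automorphism of the disjoint union of the normalizations of $B$ in the fields $k(Z_i)$. The locus in $B$ over which this union is not \'etale is then a proper closed $g$-stable subset, so it misses $B^\circ$.
\end{proof}

\section{Twisted monomial maps: Proof of Theorem \ref{thm-A}}

\begin{proof}[Proof of Theorem \ref{thm-A}]
Let $B=(\PP^1)^m$ with coordinates $t=(t_1,\dots,t_m)$, and let
$$g(t)=(2t_1,3t_2,5t_3,\dots)$$
be the multiplication by the first $m$ primes. These are multiplicatively independent, so we are in Notation \ref{not-base} with $B^\circ=\mathbb{G}_m^m$. Put $u:=t_1-1$ and consider
$$f_1(t,x)=\big(g(t),\,ux^2\big),\qquad f_2(t,x,y)=\big(g(t),\,y,\,uy^3/x\big),$$
in dimensions $m+1$ and $m+2$. The map $f_2$ is birational. On the fibres, $f_1$ and $f_2$ are monomial up to scalars, and their exponent matrices have characteristic polynomials
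$$\chi_1(z)=z-2,\qquad\chi_2(z)=z^2-3z+1.$$
So $\delta_{f_1}=2$ and $\delta_{f_2}=(3+\sqrt5)/2$. By Lemma \ref{lem-dense}, it remains to prove (2) for $f=f_e$, where $e=1,2$.

Suppose a proper periodic subvariety meets the torus. It dominates $B$, so $u$ is non-zero at its generic point and its image meets the torus too. Thus all members $Z_i$ of its cycle meet the torus and dominate $B$. They have the same dimension.

\textbf{Case $\dim Z_i=m$.}
As in Lemma \ref{lem-etale}, $f$ induces an automorphism of the $K$-algebra $L:=\prod_ik(Z_i)$ extending $\sigma$. Let $r:=\dim_KL>0$ and let $N\in K^*$ be the norm of $x\in L^*$. Taking norms in the formula for $f_e$ gives
$$\sigma(N)=u^rN^2\quad(e=1),\qquad \sigma^2(N)\,N=u^r\sigma(N)^3\quad(e=2).$$
Let $a_i$ be the order of $N$ along $\{t_1=2^i\}$, for $i\in\mathbb{Z}$. The order of $\sigma(N)$ along this divisor is $a_{i+1}$. Comparing orders, we obtain
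$$\chi_e(z)\cdot\sum_ia_iz^{-i}=r$$
in $\Q[z,z^{-1}]$. This is impossible, since $\chi_e$ is not a unit.

\textbf{Case $e=2$ and $\dim Z_i=m+1$.}
The generic fibre of $\bigcup_i Z_i$ is defined by a Laurent polynomial $P\in K[x^{\pm1},y^{\pm1}]$ with at least two terms. Now $f^*$ is an automorphism of this ring, and it multiplies $P$ by a unit. It acts on exponents by the linear map $(a,b)\mapsto(-b,a+3b)$, which therefore permutes the finite set of differences of exponents of $P$. So this linear map has a non-zero periodic vector. But no root of $\chi_2$ is a root of unity, a contradiction.
\end{proof}

\section{Canonical degrees of curves on a surface}

In this section, we prove the inequality on which Proposition \ref{prop-finite} rests. The method is Bogomolov's \cite{Bog77}. We apply it to a twist of the cotangent bundle, so that the surface need not be of general type. We write $p_g(\Gamma)$ for the geometric genus of a curve $\Gamma$.

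\begin{lemma}\label{lem-bog}
Let $\rho:W\to Y$ be a birational morphism of smooth projective surfaces. Let $A$ be a nef and big divisor on $W$ with
$$12A^2>4c_2(Y)-K_Y^2.$$
Then all but finitely many irreducible curves $\Gamma\subseteq W$ satisfy
$$\rho^*K_Y\cdot\Gamma\le 2A\cdot\Gamma+2\max\{2p_g(\Gamma)-2,\,0\}.$$
\end{lemma}

\begin{proof}
Put $L:=A-\frac12\rho^*K_Y$ and, for even $m$,
$$\mathcal{E}_m:=\Sym^m(\rho^*\Omega_Y)\otimes\mathcal{O}_W(mL).$$
The twist of $\rho^*\Omega_Y$ by $L$ has $c_1=2A$ and $c_2=c_2(Y)+A^2-\frac14K_Y^2$. By Riemann--Roch,
$$\chi(\mathcal{E}_m)=\frac{m^3}{24}\big(12A^2-4c_2(Y)+K_Y^2\big)+O(m^2).$$
Since $T_Y\cong\Omega_Y(-K_Y)$, we have $\mathcal{E}_m^\vee\cong\mathcal{E}_m(-2mA)$. For $m\gg1$ the divisor $2mA-K_W$ is effective, so Serre duality gives $h^2(\mathcal{E}_m)\le h^0(\mathcal{E}_m)$. Hence some $\mathcal{E}_m$ has a section $\omega\neq0$.

Suppose infinitely many curves $\Gamma$ violate the inequality. We discard those contracted by $\rho$. On the normalization of $\Gamma$, the form $\omega$ induces a section of a line bundle of degree $m(2p_g(\Gamma)-2+L\cdot\Gamma)<0$, which must vanish. So the tangent lifting of $\Gamma$ to the bundle of lines in $\rho^*T_Y$ lies in the divisor defined by $\omega$. Infinitely many of these liftings lie in one component, and this component dominates $W$.

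Let $V$ be a resolution of that component and $\varphi:V\to Y$ the induced generically finite morphism. The tautological line field defines a foliation on $V$, and all but finitely many of our liftings give invariant curves of it. By Jouanolou's theorem \cite{Jou78}, a foliation on a smooth projective surface with infinitely many invariant curves has a rational first integral. After blowing up $V$, some $\Gamma$ is thus the birational image of a smooth fibre $\Gamma'$ of a fibration of $V$. Since $K_V-\varphi^*K_Y$ is effective and $\Gamma'$ is nef,
$$\rho^*K_Y\cdot\Gamma=\varphi^*K_Y\cdot\Gamma'\le K_V\cdot\Gamma'=2p_g(\Gamma)-2.$$
As $A$ is nef, $\Gamma$ satisfies the inequality, a contradiction.
\end{proof}

\section{Fibrations of genus one}

\begin{proposition}\label{prop-ell}
In the setting of Theorem \ref{thm-B}, suppose the general fibre of $\pi$ has genus one. Then $f$ is virtually split.
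\end{proposition}

\begin{proof}
Let $J$ be the Jacobian of the generic fibre. Then $f$ induces an isogeny $J\to g^*J$ of degree $d=\delta_f\ge2$. Let $U$ be the largest open subset of $B^\circ$ over which $J$ extends to an elliptic scheme. Isogenous curves have the same $U$, because the closure of the kernel of an isogeny is a finite \'etale subgroup scheme. So $U$ is $g$-stable, and $U=B^\circ$.

Over a connected finite \'etale cover $G'$ of $B^\circ$, the scheme $J$ acquires a full level $4$ structure. The fine moduli curve $Y(4)$ is finite over $\PP^1\setminus\{0,1,\infty\}$, so the classifying map is constant. Thus $J$ becomes $G'\times E$ for an elliptic curve $E$. Let $\pi':X'\to G'$ be the base change of $\pi$, and let $f'$ be the lifting of $f$ over a translation $g'$. It induces an endomorphism $\alpha$ of $E$ of degree $d$.

Choose a divisor $\Delta$ of degree $N>0$ on the generic fibre of $\pi'$, and define $\nu:X'\dashrightarrow E$ by $\nu(x)=[Nx-\Delta]$. For $x,y$ in one general fibre, we have $\nu(x)-\nu(y)=N[x-y]$. So $\nu\circ f'-\alpha\circ\nu$ is constant on the general fibres, and equals $s\circ\pi'$ for some $s:G'\dashrightarrow E$. By Notation \ref{not-base}(3), $s\circ g'=s+c$ for some $c\in E$. Put
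$$\psi:=(\alpha-1)\circ\nu+s\circ\pi'.$$
Then $\psi\circ f'=\alpha\circ\psi+c$. Since $\alpha\neq1$, the map $\psi$ is non-constant on a general fibre, and hence dominant.
\end{proof}

\section{Fibrations of genus zero}\label{sec-zero}

In this section, $(B,g)$ is as in Notation \ref{not-base}, $X=B\times\PP^1$, and
$$f(b,x)=\big(g(b),F(b,x)\big),\qquad F\in K(x),\quad d:=\deg F\ge2.$$
The two main results are Propositions \ref{prop-finite} and \ref{prop-const}.

\begin{notation}\label{not-P}
Extend $\sigma$ to an automorphism of $\Kb$, and write $R^\sigma$ for the result of applying $\sigma$ to the coefficients of $R\in\Kb(x)$. Then $f^n=(g^n,F_n)$, where
$$F_n:=F^{\sigma^{n-1}}\circ\cdots\circ F^\sigma\circ F,\qquad F_{m+n}=F_n^{\sigma^m}\circ F_m.$$
The geometric generic fibre of a cycle of horizontal prime divisors is a finite Galois-stable set $\Lambda\subseteq\PP^1(\Kb)$. By Lemma \ref{lem-etale},
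\begin{equation}\label{eq-bij}
F_n \text{ maps } \Lambda \text{ bijectively onto } \sigma^n(\Lambda),
\end{equation}
and the points of $\Lambda$ are defined over \'etale covers of $B^\circ$. Different cycles give disjoint sets $\Lambda$. Denote their union by $\cP$.
\end{notation}

\begin{definition}
Let $D$ be a prime divisor of $B$ and $v$ a valuation of $\Kb$ above $D$. Write a non-constant $R\in\Kb(x)$ as $[P:Q]$, where $P,Q$ are coprime binary forms whose coefficients have minimal valuation $0$. The common zeros of their reductions are the \emph{holes} of $R$. There are at most $\deg R$ of them. We say $R$ is \emph{good} at $v$ if it has no holes, or equivalently if its reduction $\overline R$ has degree $\deg R$. For $R\in K(x)$ this depends only on $D$, and it holds for all but finitely many $D$. Good maps commute with the reduction of points and are closed under composition. Note that $F_n^{\sigma^i}$ is good at $D$ if and only if $F_n$ is good at $g^i(D)$.

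A prime divisor $D$ meeting $B^\circ$ is \emph{essential} if, for some $\ell\ge1$,
\begin{enumerate}
\item $F$ is good at $g^i(D)$ for all $i<0$ and all $i\ge\ell$, and
\item $F_\ell$ is not good at $D$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop-finite}
If there is an essential divisor, then $\cP$ is finite.
\end{proposition}

\begin{proof}
Let $D$ and $\ell$ be as in the definition. Suppose there are infinitely many cycles, giving sets $\Lambda_1,\Lambda_2,\dots$. Put $r_j:=\#\Lambda_j$. Let $N_j$ be the number of points of $\Lambda_j$ which reduce to a hole of $F_\ell$ at a valuation above $D$. As $\Lambda_j$ is Galois-stable, the choice of the valuation does not matter.

We first pass to a surface. Embed $B$ in a projective space and let $T$ be its generic curve section. This is a smooth projective curve over the algebraic closure $k'$ of the field generated by the coefficients of $\dim B-1$ generic hyperplanes. (If $\dim B=1$, then $T=B$.) Every prime divisor of $B$ meets $T$, transversally and in points lying over its generic point. Fix a $K$-embedding $\Kb\subseteq\overline{k'(T)}$.

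Let $\hgt$ be the Weil height over $k'(T)$. For $x\in\Kb$, the number $[K(x):K]\hgt(x)$ is the degree of the polar divisor of $x$ on the normalization of $B$ in $K(x)$. Since $g$ fixes the numerical class of a hyperplane section, $\hgt(\sigma x)=\hgt(x)$. We also have $\hgt(F(x))\ge d\cdot\hgt(x)-O(1)$. Applying this to a point of $\Lambda_j$ of maximal height and using \eqref{eq-bij}, we find a constant $a$ such that
$$\hgt(F_n(x))\le a\quad\text{for all }x\in\cP\text{ and }n\ge0.$$

Let $S:=T\times\PP^1$, and let $\Phi$ be the class of a fibre of $S\to T$. Each $\Lambda_j$ defines a reduced curve $C_j\subseteq S$, and no two of these share a component. On any blowup of $S$, we still write $\Phi$ for its pullback and $C_j$ for its strict transform. If $F_n$ defines a morphism from this blowup to $\PP^1$, let $H_n$ be the class of a fibre of that morphism. Then $H_n$ is nef and
\begin{equation}\label{eq-int}
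H_n^2=0,\quad H_n\cdot\Phi=d^n,\quad C_j\cdot\Phi=r_j,\quad H_n\cdot C_j\le ar_j.
\end{equation}
The normalization of a component $\Gamma$ of $C_j$ is unramified over $T\cap B^\circ$. By the Hurwitz formula, there is a constant $c\ge0$, independent of $\Gamma$ and $j$, with
\begin{equation}\label{eq-genus}
2p_g(\Gamma)-2\le c\,\Gamma\cdot\Phi.
\end{equation}
For each $m\ge0$, choose a point $b_m\in T\cap g^{-m}(D)$. These points are distinct and lie in $B^\circ$.

\begin{claim}\label{claim}
$\liminf_{j\to+\infty}N_j/r_j\ge d^{-\ell}$.
\end{claim}

We compare $C_j/r_j$ with $H_n/d^n$ by the Hodge index theorem; see \cite{BFJ08} for such normalized pullbacks. Let $p\in S$ be a hole of $F_\ell$ in the fibre over $b_0$, and fix $n\ge\ell$. Let $W$ be a smooth blowup of $S$ which dominates the blowup of $p$ and on which $F_n$ is a morphism. Let $e$ be the total transform of the exceptional curve over $p$, so that $e^2=-1$ and $e\cdot\Phi=0$.

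We have $F_n=F_{n-\ell}^{\sigma^\ell}\circ F_\ell$, and the outer map is good at $D$. Substituting the two forms defining $F_\ell$ into those defining the outer map therefore gives forms with no common factor near $p$. They vanish at $p$ to order at least $d^{n-\ell}$. So $\theta:=H_n/d^n$ satisfies $\theta\cdot e\ge d^{-\ell}$.

By \eqref{eq-int} for $H_0$, the classes $C_j/r_j$ are bounded on $S$, and hence on $W$. Take a subsequence along which $N_j/r_j$ tends to its lower limit and $C_j/r_j$ tends to a class $\gamma$ on $W$. Each curve is a component of at most one $C_j$, so $\gamma$ is nef. By \eqref{eq-int},
$$(\gamma-\theta)\cdot\Phi=0,\qquad-(\gamma-\theta)^2=2\gamma\cdot\theta-\gamma^2\le2a/d^n.$$
The intersection form is negative semi-definite on $\Phi^\perp$. So the Cauchy--Schwarz inequality gives $|(\gamma-\theta)\cdot e|\le\sqrt{2a/d^n}$. Finally, $C_j\cdot e$ is the multiplicity of $C_j$ at $p$. This is at most its local intersection number with the fibre, and so at most $N_j$. Thus
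$$\liminf_{j\to+\infty}N_j/r_j\ge\gamma\cdot e\ge d^{-\ell}-\sqrt{2a/d^n}.$$
Letting $n\to+\infty$ proves the claim.

\vskip 2mm
Next we carry the holes backwards. Fix a valuation above $b_m$, and let $v$ be its restriction to $\Kb$. Then $F_m$ is good at $v$. Let $\Sigma_m$ be the preimage under $\overline{F_m}$ of the set of holes of $F_\ell^{\sigma^m}$, viewed as a subset of the fibre of $S$ over $b_m$. It has at most $d^{m+\ell}$ points.

The valuation $v\circ\sigma^m$ lies above $D$. So exactly $N_j$ points of $\sigma^m(\Lambda_j)$ reduce at $v$ to holes of $F_\ell^{\sigma^m}$. By \eqref{eq-bij}, exactly $N_j$ points of $\Lambda_j$ reduce into $\Sigma_m$. They give distinct branches of $C_j$, because the normalization of $C_j$ is unramified over $b_m$. Hence the multiplicities of $C_j$ at the points of $\Sigma_m$ add up to at least $N_j$.

Fix $n\ge1$ and let $Y$ be the blowup of $S$ at the points of $\Sigma_0\cup\dots\cup\Sigma_{n-1}$. Their number $s$ is at most $d^{n+\ell}$. Since $K_S\equiv-2H_0+(2p_g(T)-2)\Phi$, we get
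\begin{equation}\label{eq-K}
K_Y\cdot C_j\ge nN_j-(2a+2)r_j.
\end{equation}
Let $\rho:W\to Y$ be a smooth blowup on which $F_n$ is a morphism, and put $A:=H_n+d^\ell\Phi$. Then $A$ is nef and
$$12A^2=24d^{n+\ell}>8(1-p_g(T))+5s=4c_2(Y)-K_Y^2.$$
So, for $j\gg1$, every component of $C_j$ satisfies the inequality of Lemma \ref{lem-bog}. Summing over the components and using \eqref{eq-int}, \eqref{eq-genus} and \eqref{eq-K}, we obtain
$$nN_j-(2a+2)r_j\le2(a+d^\ell)r_j+2cr_j.$$
By Claim \ref{claim}, this gives $nd^{-\ell}\le4a+2+2d^\ell+2c$. The right-hand side is independent of $n$, a contradiction.
\end{proof}

\begin{remark}
Suppose $F$ fails to be good at exactly one member of some $g$-orbit of prime divisors meeting $B^\circ$. That member is essential, with $\ell=1$. By Proposition \ref{prop-finite} and Lemmas \ref{lem-dense} and \ref{lem-etale}, $f$ is then a counterexample to Conjecture \ref{conj}.
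\end{remark}

For the other case we need a well-known fact on reductions, whose proof we include.

\begin{lemma}\label{lem-factor}
Let $R_1,R_2\in\Kb(x)$ be non-constant, with $R_2\circ R_1$ good at $v$. Then $R_2\circ\mu^{-1}$ is good at $v$ for some $\mu\in\PGL_2(\Kb)$.
\end{lemma}

\begin{proof}
Extend $v$ to the Gauss valuation of $\Kb(x)$. Its value group is that of $\Kb$. The function $R_2\circ R_1$ has non-constant reduction, and it is a constant times a product of factors $(R_1-a_i)^{\pm1}$. After scaling each factor to have valuation $0$, one of them must have non-constant reduction. So $\mu\circ R_1$ has non-constant reduction for some $\mu$. Then
$$\overline{R_2\circ R_1}=\overline{R_2\circ\mu^{-1}}\circ\overline{\mu\circ R_1}.$$
Reduction does not increase degrees, so both maps on the right have full degree.
\end{proof}

\begin{proposition}\label{prop-const}
Suppose $\cP$ is infinite. Then there are an isogeny $G'\to G$ and $\tau\in\PGL_2(K')$, where $K'=k(G')$, such that $\tau(\cP)\subseteq\PP^1(k)$. Moreover, for every extension $\sigma$ of $g^*$ to $\Kb$, we have $\sigma(K')=K'$ and
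$$h:=\tau^\sigma\circ F\circ\tau^{-1}\in k(x).$$
\end{proposition}

\begin{proof}
By Proposition \ref{prop-finite}, there is no essential divisor. Let $x_1,\dots,x_4\in\cP$ be distinct, with cross-ratio $\lambda$. We show that $\lambda\in k$.

Let $D$ be a prime divisor meeting $B^\circ$ and $v$ a valuation above it. The orbit of $D$ is infinite, so there is $N\geq1$ such that $F$ is good at $g^i(D)$ for $|i|\ge N$. Since $g^{-N}(D)$ is not essential, $F_{2N}$ is good there. In other words, $F_N\circ F_N^{\sigma^{-N}}$ is good at $D$. By Lemma \ref{lem-factor}, $F_N\circ\mu^{-1}$ is good at $v$ for some $\mu$. Then $F_n\circ\mu^{-1}$ is good at $v$ for all $n\ge N$.

Suppose $\mu(x_i)$ and $\mu(x_j)$ have the same reduction for some $i\neq j$. Then so do $F_n(x_i)$ and $F_n(x_j)$ for all $n\ge N$. Hence the two points
$$\sigma^{-n}(F_n(x_i)),\qquad\sigma^{-n}(F_n(x_j))$$
have the same reduction at $v\circ\sigma^n$, which lies above $g^n(D)$. By \eqref{eq-bij}, they are distinct and belong to a finite set independent of $n$. But two distinct points of $\PP^1(\Kb)$ have equal reductions above only finitely many divisors, a contradiction.

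So the $\mu(x_i)$ have distinct reductions, and $v(\lambda)=v(1-\lambda)=0$. Now $\lambda$ is a rational function on a connected finite \'etale cover of $B^\circ$, and $v$ was arbitrary. Thus $\lambda$ is a morphism from this cover to $\PP^1\setminus\{0,1,\infty\}$, and it is constant.

Fix three points of $\cP$. They generate a field $K'=k(G')$ for some isogeny $G'\to G$. Let $\tau\in\PGL_2(K')$ send them to $0,1,\infty$. By the above, $\tau(\cP)\subseteq\PP^1(k)$. As $K'/K$ is Galois and $g$ lifts to $G'$, every extension $\sigma$ preserves $K'$. By \eqref{eq-bij}, $h$ maps $\tau(\cP)$ onto $\tau^\sigma(\sigma\cP)=\sigma(\tau\cP)\subseteq\PP^1(k)$. The graph of $h$ thus contains infinitely many $k$-points, so $h$ is defined over $k$.
\end{proof}

\section{Proof of Theorem \ref{thm-B}}

\begin{proof}[Proof of Theorem \ref{thm-B}]
A virtually split map is periodically dense by Lemma \ref{lem-dense}. So it suffices to prove (1) and (2). As $\delta_g=1$, the map $f$ has degree $\delta_f\ge2$ between general fibres. By the Hurwitz formula, these have genus $0$ or $1$. Hence (1) is Proposition \ref{prop-ell}.

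In (2), there are infinitely many cycles of horizontal prime divisors by Lemma \ref{lem-etale}. Let $Z$ be a member of one of them. The normalization $B'$ of $B$ in $k(Z)$ is \'etale over $B^\circ$, so Notation \ref{not-base}(2) applies and $f$ lifts to the base change of $X$ to $B'$. Since $f$ acts bijectively on the geometric generic fibre of each cycle, the pullback of a cycle is a union of cycles. The generic fibre is now a conic with a rational point. Thus, after a birational conjugation over the base, we are in the setting of Section \ref{sec-zero} with $\cP$ infinite.

Take $G'$, $\tau$ and $h$ from Proposition \ref{prop-const}, and let $g'$ be the lifting of $g$ given by $\sigma|_{K'}$. Then $(b,x)\mapsto(b,\tau(b,x))$ conjugates the lifting of $f$ to $g'\times h$, and $\deg h=\delta_f>1$.
\end{proof}

\section{Applications: Proofs of Theorems \ref{thm-C}, \ref{thm-D} and Proposition \ref{prop-E}}

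\begin{proof}[Proof of Theorem \ref{thm-C}]
If $\deg g>1$ or $g$ has finite order, then $f$ is periodically dense by Lemma \ref{lem-dense}. Suppose $g$ is an automorphism of infinite order. Then $g\in\Aut^0(B)$ has a dense orbit and at most two periodic points. A cycle of points of $X$ either passes through one of the finitely many base points of $\pi$ or lies over the periodic points of $g$. So $f$ is periodically dense if and only if it has infinitely many periodic curves. This condition is unchanged when we blow up the base points, and the result follows from Theorem \ref{thm-B}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-D}]
Let $f=(g,F)$ act on $B\times\PP^1$. The Galois orbit of a solution defines a horizontal prime divisor fixed by $f$, so all solutions lie in $\cP$. We may assume $\cP$ infinite, and take $K'$ and $\tau$ from Proposition \ref{prop-const}. If $\sigma(x)=F(x)$, then $\tau(x)\in\PP^1(k)$ is a fixed point of $h=\tau^\sigma\circ F\circ\tau^{-1}$. There are only $[K':K]$ possibilities for $\sigma|_{K'}$, and each resulting $h$ has at most $\deg F+1$ fixed points.
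\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-E}]
For surjective endomorphisms, periodic density is unaffected by iteration and descends along equivariant generically finite surjective morphisms.

It also ascends along an equivariant dominant map $X\dashrightarrow Y$ with irreducible general fibre, provided the induced map on $Y$ is an endomorphism. Indeed, replacing $X$ by the graph, we may assume that $X\to Y$ is a morphism. It is flat with irreducible fibres over a dense open set $U$. Let $Z\subsetneq Y$ be periodic and meet $U$. The closure of the preimage of $Z\cap U$ is the only subvariety of its dimension with image $Z$. As $f$ is finite, this closure is periodic. If the $Z$ are dense, so are these closures, because flat maps are open.

An automorphism of a normal surface lifts to the minimal resolution, so it is covered by Remark \ref{rmk-known}(2). Suppose $\deg f>1$. By \cite[Theorems 1.3 and 3.5]{MZ23}, after iteration one of the following holds:
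\begin{enumerate}
\item $f$ is polarized;
\item $f$ lifts to an abelian variety which is a finite cover of $X$;
\item $f$ has a non-constant invariant rational function;
\item $f$ lifts to a finite cover with an equivariant dominant rational map to some $Y$, where $0<\dim Y<\dim X$ and $\delta_{f|_Y}=\delta_f$.
\end{enumerate}
The first three cases follow from Remark \ref{rmk-known} and Lemma \ref{lem-dense}. In the last one, take the Stein factorization and then the Chow reduction (cf.~\cite{Nak10} and \cite[Theorem 4.4]{MZ23}). This makes $Y$ normal and projective, the general fibre irreducible, and $f|_Y$ a surjective endomorphism. If $Y$ is a curve, then $f|_Y$ is polarized, and we conclude by the second paragraph. This settles surfaces. For threefolds, $Y$ is a curve or a surface, and the same paragraph applies.
\end{proof}

\end{document}
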